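\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\numberwithin{equation}{section}

\begin{document}
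\title[Crystal bases of Kac modules]{Crystal bases of Kac modules over symmetrizable quantum superalgebras: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon proved that a Kac module over $U_q(\gl(m|n))$ has a unique crystal base. His definition makes sense for every symmetrizable Kac--Moody superalgebra and every system of simple roots. We determine exactly when his theorem holds in this generality. If the Cartan datum satisfies an explicit condition, then every Kac module has a crystal base, which is unique and connected. If it does not, then no Kac module has even a crystal lattice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Kashiwara's theory of crystal bases \cite{Ka} extends to Kac--Moody superalgebras without isotropic simple roots \cite{Je,CHW}. With an isotropic simple root, modules are rarely semisimple, and the simple roots may have square lengths of both signs.

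Benkart, Kang and Kashiwara \cite{BKK} constructed crystal bases for the polynomial representations of $U_q(\gl(m|n))$. These are lower crystal bases for the simple roots of positive square length, and upper ones for those of negative square length. Kwon \cite{Kw} kept this convention and took a $q$-derivation as the raising operator of the isotropic root. He proved that every Kac module over $U_q(\gl(m|n))$ has a crystal base, which is unique and connected.

The closest later results are those of Jang, Kwon and Uruno. They treat the negative half of $U_q(\gl(m|n))$ \cite{JKU1}, and parabolic Verma modules and the negative half for orthosymplectic superalgebras \cite{JKU2,JKU3}. See also \cite{Cl} for $\gl(m|1)$, and \cite{Su,Kw2} for some irreducible orthosymplectic modules. Each of these papers constructs crystal bases for particular series of algebras. They leave open which algebras admit such a construction.

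\subsection{Main results}
We answer this question for Kac modules. We allow any symmetrizable Cartan datum, with any number of isotropic and non-isotropic odd simple roots. The Kac module $K(\la)$ is induced from an integrable highest weight module for the non-isotropic simple roots.

We call a datum \emph{admissible} if two conditions hold at each isotropic simple root $\alpha_j$ (Definition \ref{adm}). First, the simple roots of negative square length attached to $\alpha_j$ form with it a diagram of type $\mathfrak{sl}(1|n)$ or $\osp(2|2n)$. Second, the remaining simple roots satisfy explicit inequalities with respect to this diagram. We prove that the following are equivalent (Theorems \ref{existence} and \ref{necessity}):
\begin{itemize}
\item[(1)] the datum is admissible,
\item[(2)] every Kac module has a crystal base,
\item[(3)] some Kac module has a crystal lattice.
\end{itemize}
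The crystal base is then connected and unique (Theorem \ref{uniqueness}). No polarization is assumed in (3).

The standard datum of $\gl(m|n)$ gives Kwon's theorem. The result also covers $\osp(2|2n)$, the other orthosymplectic and the exceptional superalgebras, and many algebras of infinite growth. It decides the question for every Borel subalgebra of $\gl(m|n)$. The criterion cannot be checked on pairs of simple roots, since its inequalities depend on $n$.

For the existence, we work in a Nichols algebra over the quantum group of the negative part of the diagram, and compare left and right multiplication by induction on the degree. Han \cite{Han} has used such an induction for Kac--Moody algebras, and the arithmetic argument with almost orthonormal bases goes back to Lusztig \cite[Chapter 14]{Lu}. Here an isotropic root has to be treated together with the whole subalgebra $\mathfrak{sl}(1|n)$ or $\osp(2|2n)$. This requires a Casimir inequality of the kind used in the theory of unitary modules \cite{GLZ,GPRZ}. For the necessity, we imitate odd reflections by operators which preserve every crystal lattice.

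The necessity concerns the Kashiwara operators of \cite{BKK,Kw}. It does not exclude crystal bases for other choices of operators.

Section \ref{prelim} fixes the algebras and modules, and Section \ref{main} states the theorems. Section \ref{rankone} studies the bimodules attached to one simple root. The theorems are proved in Sections \ref{pfexist} and \ref{pfnec}.

\section{Quantum superalgebras and Kac modules}\label{prelim}

\subsection{Cartan data}
Let $\kk=\Q(q)$, and let $\A\subset\kk$ be the ring of functions regular at $q=0$. A \emph{Cartan datum} consists of a finite $\Z_2$-graded set $I$, a lattice $P$ with a symmetric $\Z$-valued form $(\cdot|\cdot)$, and linearly independent $\alpha_i\in P$ $(i\in I)$. We require the following.
\begin{itemize}
\item[$\cdot$] If $(\alpha_i|\alpha_i)=0$, then $i$ is odd.
\item[$\cdot$] Otherwise $(\alpha_i|\alpha_i)=2d_i$ with $d_i\in\Z$. We put $\langle h_i,\mu\rangle=(\alpha_i|\mu)/d_i$. For $k\ne i$, the number $\langle h_i,\alpha_k\rangle$ is a non-positive integer, which is even if $i$ is odd.
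\end{itemize}
Put
\[
J=\{\,j\mid(\alpha_j|\alpha_j)=0\,\},\qquad I_\pm=\{\,i\mid\pm(\alpha_i|\alpha_i)>0\,\},\qquad H=I_+\cup J .
\]
Then $I_+$ is orthogonal to $I_-$. There is no condition on $(\alpha_j|\alpha_k)$ for $j,k\in J$. We assume that the Dynkin diagram is connected and that $J\neq\emptyset$.

Let $P^+$ be the set of $\la\in P$ such that, for each $i\notin J$, the number $\langle h_i,\la\rangle$ is a non-negative integer, even if $i$ is odd. Put $q_i=q^{d_i}$ and $p_i=(-1)^{|i|}q_i^2$ for $i\notin J$, and $q_j=q$ for $j\in J$. Vector spaces are graded by weight and parity, and we write
\[
\chi(u,v)=(-1)^{|u||v|}q^{-(\wt u|\wt v)} .
\]

\subsection{Nichols algebras}\label{nichols}
Let $X=\bigoplus_aX_a$ be a space with a braiding $c$ such that $c(X_a\otimes X_{a'})=X_{a'}\otimes X_a$. Suppose that $X$ has a non-degenerate symmetric form for which the $X_a$ are orthogonal and $c$ is self-adjoint. The tensor algebra $T(X)$ is a braided Hopf algebra in which $X$ is primitive. The form extends to it by $(1,1)=1$ and $(xy,z)=(x\otimes y,\Delta z)$. The quotient by the radical is the Nichols algebra $\fB=\fB(X)$. We write $\mm$ for its multiplication, $\mathsf S$ for its antipode, and $\partial_y$ for the adjoint of left multiplication by $y$.

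For a set $\Gamma$ of indices, let $\La_\Gamma$ be the subalgebra generated by the $X_a$ $(a\in\Gamma)$. Let $\La_\Gamma^+$ be its part of positive degree, and $\pi_\Gamma:\fB\to\La_\Gamma$ the graded projection. Put
\[
W_\Gamma=\La_\Gamma^+\fB,\qquad W_\Gamma^*=\fB\La_\Gamma^+,\qquad R_\Gamma=W_\Gamma^\perp,\qquad R_\Gamma^*=(W^*_\Gamma)^\perp .
\]
We use the following standard facts on Hopf algebras with a projection \cite{HS}.
\begin{itemize}
\item[(N1)] $R_\Gamma$ and $R^*_\Gamma$ are the algebras of left and right coinvariants of $\pi_\Gamma$, and $\Delta(R_\Gamma^*)\subset\fB\otimes R^*_\Gamma$. Multiplication gives isometric isomorphisms $\La_\Gamma\otimes R_\Gamma\cong\fB\cong R^*_\Gamma\otimes\La_\Gamma$.
\item[(N2)] The orthogonal projections onto $R_\Gamma$ and $R_\Gamma^*$ are $\Pi_\Gamma=\mm(\mathsf S\pi_\Gamma\otimes1)\Delta$ and $\Pi^*_\Gamma=\mm(1\otimes\mathsf S\pi_\Gamma)\Delta$. The antipode interchanges $R_\Gamma$ and $R^*_\Gamma$.
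\item[(N3)] The operators $\ad(x)u=xu-\mm c(x\otimes u)$, for $x\in X_a$ and $a\in\Gamma$, give an action of $\La_\Gamma$ on $R^*_\Gamma$, and $\Pi^*_\Gamma(xu)=\ad(x)\Pi^*_\Gamma(u)$. The algebra $R_\Gamma^*$ is generated by the spaces $\ad(\La_\Gamma)X_{a'}$ $(a'\notin\Gamma)$.
\end{itemize}
The isometry in (N1) holds because $(xu,x'u')=\sum(x,x'_{(1)})(u,x'_{(2)}u')=(x,x')(u,u')$ for $x,x'\in\La_\Gamma$ and $u,u'\in R_\Gamma$.

\subsection{The quantum superalgebra}
Let $F$ be the Nichols algebra on generators $f_i$ of weight $-\alpha_i$ and parity $|i|$, with braiding $u\otimes v\mapsto\chi(u,v)v\otimes u$. We take $(f_i,f_i)=\gamma_i$, where $\gamma_i=(1-q_i^2)^{-1}$ for $i\in I_-$ and $\gamma_i=1$ otherwise. Then $e'_i=\gamma_i^{-1}\partial_{f_i}$ is Kashiwara's derivation:
\[
e'_i(f_k)=\delta_{ik},\qquad e'_i(uv)=e'_i(u)v+\chi(f_i,u)\,u\,e'_i(v).
\]
We call an operator with this product rule a \emph{twisted derivation}.

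The quantum superalgebra $U$ has a triangular decomposition with negative half $F$. Its generators satisfy
\[
e_if_k-(-1)^{|i||k|}f_ke_i=\delta_{ik}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}},
\]
where $t_i$ acts on the weight $\mu$ by $q^{(\alpha_i|\mu)}$. For $\gl(m|n)$ this is the algebra of \cite{Ya,Kw}. The elements $E_i=(q_i^{-1}-q_i)t_ie_i$ satisfy
\begin{equation}\label{Ef}
E_if_k-\chi(f_i,f_k)f_kE_i=\delta_{ik}(1-t_i^2).
\end{equation}
Both $f_i$ and $E_i$ act on tensor products as twisted derivations.

For $\Gamma\subset I$, let $F_\Gamma$ be the subalgebra generated by the $f_i$ $(i\in\Gamma)$. A \emph{$\Gamma$-module} is a weight module for the $e_i,f_i$ $(i\in\Gamma)$. A symmetric form on it is \emph{invariant} if the weight spaces are orthogonal and $\gamma_iE_i$ is adjoint to $f_i$. Tensor products of invariant forms are invariant. The algebra $R^*_\Gamma\subset F$ is a $\Gamma$-module with an invariant form, where $f_i$ acts by $\ad f_i$ and $E_i$ by $e'_i$. If $\Gamma\cap J=\emptyset$, it is integrable by the Serre relations.

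\subsection{Kac modules}
Put
\[
K=R^*_{I\setminus J}\ \subset\ \cU=R^*_{I_-}\ \subset\ F .
\]
For $\la\in P^+$, let $V_0(\la)$ be the simple $(I\setminus J)$-module with highest weight vector $v_\la$. Let $e_j$ $(j\in J)$ act on it by zero, and induce to $U$. The result is the \emph{Kac module}
\begin{equation}\label{Kac}
K(\la)=F\otimes_{F_{I\setminus J}}V_0(\la)\ \cong\ K\otimes V_0(\la).
\end{equation}
The isomorphism is one of $(I\setminus J)$-modules. For $y\in K$, the operator $\partial_y$ commutes with right multiplication by $F_{I\setminus J}$ and preserves $K$. So both $y$ and $\partial_y$ act on the first factor in \eqref{Kac}. In particular this applies to $f_j$ and $e'_j$ for $j\in J$.

For $a\in H$, let $X_a=\ad(F_{I_-})f_a\subset\cU$. Its form is non-degenerate, so it is the simple $I_-$-module with highest weight $-\alpha_a$. For $j\in J$ and $y'\in X_j$, (N1) gives $\Delta y'\in y'\otimes1+F_{I_-}\otimes X_j$. Hence, for weight vectors $y,y'\in X_j$ and $u$ in $\cU$ or $K(\la)$,
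\begin{equation}\label{comm}
\partial_y(y'u)=(y,y')u+\chi(y,y')\,y'\,\partial_yu+\sum z'\,\partial_{z}u .
\end{equation}
Here $z,z'\in X_j$, and their weights exceed those of $y$ and $y'$ by the same non-zero sum of simple roots.

\section{Crystal bases of Kac modules}\label{main}

\subsection{Kashiwara operators}
For $i\notin J$, put $[s]_i=q_i^{1-s}(1+p_i+\dots+p_i^{s-1})$ and $f_i^{(s)}=f_i^s/[s]_i!$. Write a weight vector as $u=\sum_sf_i^{(s)}u_s$ with $e_iu_s=0$, and put $l_s=\langle h_i,\wt u_s\rangle$. Following \cite{BKK,Kw}, we define
\begin{align*}
\te_iu&=\sum f_i^{(s-1)}u_s, & \tf_iu&=\sum f_i^{(s+1)}u_s && (i\in I_+),\\
\te_iu&=\sum q_i^{l_s-2s+1}f_i^{(s-1)}u_s, & \tf_iu&=\sum q_i^{-l_s+2s+1}f_i^{(s+1)}u_s && (i\in I_-),\\
\te_ju&=e'_ju, & \tf_ju&=f_ju && (j\in J).
\end{align*}

\begin{df}[{cf.~\cite[Definition 4.6]{Kw}}]{\rm
A \emph{crystal lattice} is a direct sum $L$ of free $\A$-lattices of the weight spaces, stable under all $\te_i$ and $\tf_i$. A \emph{crystal base} is a crystal lattice together with a set $B\subset L/qL$ consisting of a basis of weight vectors and their negatives. We require that $B\cup\{0\}$ is stable under all $\te_i,\tf_i$, and that $\tf_ib=b'$ if and only if $b=\te_ib'$, for $b,b'\in B$. The \emph{crystal} is the graph $B/\{\pm1\}$.}
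\end{df}

We use the following results on integrable modules \cite{Ka,BKK}.
\begin{itemize}
\item[(C1)] For each $i\notin J$, tensor products of crystal lattices or bases are again crystal lattices or bases. If $i\in I_+$ and $\te_ib_1\ne0$, then $\te_i(b_1\otimes b_2)\neq0$. If $i\in I_-$ and $\tf_ib_1\neq0$, then $\tf_i(b_1\otimes b_2)\ne0$.
\item[(C2)] Suppose that $I_-$ is even, and let $V(\nu)$ be the simple $I_-$-module with highest weight vector $v$ and invariant form $(v,v)=1$. Applying the $\tf_i$ to $v$ produces a connected crystal base, which is orthonormal at $q=0$. Every crystal base of a finite dimensional $I_-$-module is a direct sum of these.
\item[(C3)] If $I_-$ is even, then $V_0(\la)$ has a connected crystal base. When $I_+$ contains odd indices, this is due to Jeong \cite{Je}.
\end{itemize}

\begin{rem}\label{black}{\rm
Let $i\notin J$ be odd. The operators $f_i$, $E_i$ and $\chi(f_i,\cdot)$ satisfy the relations and the coproduct formulas of $U_v(\mathfrak{sl}_2)$ with $v=\sqrt{-1}\,q_i$ (cf.~\cite{Zh}). The divided powers agree up to powers of $\sqrt{-1}$. So statements involving only the index $i$, such as (C1) and complete reducibility, follow from the even case.}
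\end{rem}

\subsection{Admissible data}
The \emph{tail} of $j\in J$ is the union of the connected components of $I_-$ which are joined to $j$. (The term is borrowed from \cite{CKW}.) We call the tail \emph{linear} in two cases:
\begin{itemize}
\item[$\cdot$] it is empty;
\item[$\cdot$] it is even, of type $A_{n-1}$ or $C_n$ with $n\geq2$, and $X_j$ is a natural representation, of dimension $n$ or $2n$ respectively.
\end{itemize}
The weights of $X_j$ are then $-\beta_1,\dots,-\beta_N$, where $\beta_1=\alpha_j$ and $\beta_{l+1}=\beta_l+\alpha_{i_l}$ with $i_l\in I_-$. The $\beta_l$ are isotropic and form one orbit of the Weyl group of $I_-$. For $l\neq m$ we have $(\beta_l|\beta_m)=(\beta_1|\beta_2)>0$, except that this value is doubled in type $C$ when $l+m=N+1$.

Let $\nu\in P$ be dominant integral for $I_-$, and put $\nu_d=\nu-\beta_1-\dots-\beta_d$. We call $\nu$ \emph{$j$-dominant} if there is $d\in\{0,\dots,N\}$ such that
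\begin{equation}\label{dom}
(\nu_d|\beta_l)>0\quad(l\le d),\qquad(\nu_d|\beta_l)=0\quad(l>d).
\end{equation}
For $a\in I_+$, we call $\nu$ \emph{$a$-dominant} if $\langle h_a,\nu\rangle$ is a non-negative integer, even if $a$ is odd.

\begin{df}\label{adm}{\rm
The datum is \emph{admissible} if every $j\in J$ has a linear tail, and $-\alpha_k$ is $j$-dominant for all $j\in J$ and $k\in H\setminus\{j\}$.}
\end{df}

If the tail of $j$ is empty, the second condition says that $(\alpha_j|\alpha_k)\le0$. Otherwise put $\xi=-(\alpha_j|\alpha_k)/(\beta_1|\beta_2)$, and let $\varpi_1$ be the restriction of $-\alpha_j$ to the tail. Substitution in \eqref{dom} gives the following complete list.
\[
\begin{array}{c|c|c}
\text{tail of }j&\text{restriction of }-\alpha_k&\text{allowed values of }\xi\\ \hline
A_{n-1}&0&\{0,1,\dots,n-2\}\cup[n-1,\infty)\\
A_{n-1}&\varpi_1&\{2,\dots,n-1\}\cup[n,\infty)\\
A_{n-1}&\varpi_{n-1}&[n,\infty)\\
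C_n&0&\{0\}\cup\{n+1,\dots,2n-1\}\cup[2n,\infty)\\
C_n&\varpi_1&[2n+2,\infty)
\end{array}
\]

\subsection{Main results}

\begin{thm}[\textsc{Existence}]\label{existence}
If the datum is admissible, then $K(\la)$ has a crystal base for every $\la\in P^+$. It is the tensor product of a crystal base of $K=K(0)$ and that of $V_0(\la)$.
\end{thm}

\begin{thm}[\textsc{Connectedness and uniqueness}]\label{uniqueness}
If the datum is admissible, then the crystal of $K(\la)$ is connected. The crystal lattice and the crystal base are unique up to a scalar.
\end{thm}

\begin{thm}[\textsc{Necessity}]\label{necessity}
If $K(\la)$ has a crystal lattice for some $\la\in P^+$, then the datum is admissible.
\end{thm}

\begin{ex}{\rm
(1) A Borel subalgebra of $\gl(m|n)$ corresponds to an ordering of the weights $\epsilon_a$ of the natural module. Its datum is admissible exactly when the $\epsilon_a$ with $(\epsilon_a|\epsilon_a)=1$ are consecutive. Indeed, in that case only $\xi=0,1$ in the first row occur. Otherwise there are two isotropic roots which either have positive inner product, or share a tail and have $\xi=0$. The standard ordering gives \cite[Theorems 4.7, 4.8 and 4.10]{Kw}.

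(2) The distinguished datum of $\osp(2|2n)$ is admissible for both signs of the form. Here $K(\la)$ is the finite dimensional Kac module.

(3) The distinguished datum of $\osp(M|2n)$ with $M\ge3$ is admissible when the roots of $\mathfrak{so}(M)$ have positive square length. For the opposite sign, no Kac module has a crystal lattice.

(4) Every datum with one isotropic index and $I_-=\emptyset$ is admissible. This includes $F(4)$, $G(3)$, and $D(2,1;\alpha)$ for positive rational $\alpha$.

(5) Attach one index $k\in I_+$ to the isotropic index of $\mathfrak{sl}(1|n)$. Crystal bases exist exactly when $\xi$ is an integer or $\xi>n-1$.}
\end{ex}

\section{The bimodules attached to one index}\label{rankone}

In this section all tails are linear. Since the diagram is connected, $I_-$ is even and of finite type.

\subsection{The algebra $\cU$}
The $R$-matrix gives a braiding $c$ on finite dimensional $I_-$-modules \cite[Chapters 6 and 32]{Lu}. For $u\in M$ and $v\in M'$, the difference $c(u\otimes v)-\chi(u,v)v\otimes u$ lies in $\sum_if_iM'\otimes M$, and it vanishes if $u$ is a highest weight vector. The braiding is self-adjoint for invariant forms.

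Choose a linear form $(\rho|\cdot)$ with $2(\rho|\alpha_i)=(\alpha_i|\alpha_i)$ for $i\in I$, and put $C(\mu)=(\mu|\mu)+2(\rho|\mu)$. Then
\begin{equation}\label{mono}
c^2=q^{C(\nu)+C(\nu')-C(\mu)}\quad\text{on }V(\mu)\subset V(\nu)\otimes V(\nu').
\end{equation}

\begin{lem}
The algebra $\cU$, with its form, is the Nichols algebra of $X=\bigoplus_{a\in H}X_a$.
\end{lem}
\pf By (N3), the map $T(X)\to\cU$ is onto. Compare the form on $T(X)$ from Section \ref{nichols} with the pull-back of the form on $\cU$. Both are invariant for $I_-$. For both, the adjoint of left multiplication by $f_a$ is the twisted derivation extending $(f_a,\cdot)$. These multiplications and the $f_i$ $(i\in I_-)$ generate $T(X)$ from $1$. So the two forms agree. \qed\vskip2mm

From now on $\La_a,W_a,R_a$, etc.\ refer to this Nichols algebra. As $F_{I_+}$ commutes with $F_{I_-}$, we have $K=R^*_{I_+}$ in this notation.

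A \emph{base} of an $I_-$-module with an invariant form is a crystal base $(L,B)$ for $I_-$ such that $(L,L)\subset\A$ and, at $q=0$, we have $(b,b)=\pm1$ and $(b,b')=0$ for $b'\ne\pm b$. A submodule $M$ is \emph{based} if the image $\ov M$ of $L(M)=L\cap M$ in $L/qL$ is spanned by a subset $B(M)$ of $B$. Then $M^\perp$ is based. Moreover, the orthogonal projection onto $M$ preserves $L$, and it fixes or kills each element of $B$.

A space is \emph{definite} if it has a lattice on which the form is $\A$-valued and positive definite at $q=0$. This lattice is $\{u\mid(u,u)\in\A\}$, and orthogonal projections preserve it. Subspaces, orthogonal sums and tensor products of definite spaces are definite. By (C2), the lattice of a definite $I_-$-module is the lattice of a crystal base.

For $a\in I_+$, the $f_a^{(s)}$ give a base of $\La_a$. For $j\in J$, put $x_1=f_j$ and $x_{l+1}=\ad(f_{i_l})x_l$. Then $(x_l,x_l)=1$ by \eqref{Ef}. For $S\subset\{1,\dots,N\}$, let $x_S$ be the product of the $x_l$ $(l\in S)$ in increasing order.

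\begin{lem}\label{ext}
\begin{itemize}
\item[(1)] The $x_S$ form an orthonormal basis of $\La_j$. The products in decreasing order also form a basis.
\item[(2)] The $x_S$ give a crystal base for $I_-\cup\{j\}$.
\item[(3)] Let $M$ be an $I_-$-module with a crystal base, and let $\te_j,\tf_j$ act on the first factor of $\La_j\otimes M$. If $x_S\otimes b$ is killed by all $\tf_i$ $(i\in I_-\cup\{j\})$, then $S=\{1,\dots,N\}$. If $M$ is simple, then the crystal of $\La_j\otimes M$ is connected.
\end{itemize}
\end{lem}
\pf (1) By \eqref{comm}, $\partial_{x_m}$ kills every product of factors $x_l$ with $l>m$. Let $u$ be the product of the $x_l$ $(l\in S)$ in some order, and let $m=\min S$. Then $\partial_{x_m}$ deletes $x_m$ from $u$ up to a non-zero scalar, which is $1$ if $x_m$ comes first. Hence $(x_{S'},u)=0$ when $|S'|=|S|$ and $S'$ precedes $S$ lexicographically. Also $(x_S,u)\ne0$ and $(x_S,x_S)=1$. It remains to show that the $x_S$ span.

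Since $x_1^2=0$, the submodule of $X_j\otimes X_j$ generated by $x_1\otimes x_1$ vanishes in $\La_j$. It has dimension $N(N+1)/2$, so the $x_S$ span in degree two. Thus for $m\geq l$, the product $x_mx_l$ is a combination of $x_{l'}x_{m'}$ with $l'<m'$ and $l'+m'=l+m$. Here $l'<m$, so straightening decreases words lexicographically and terminates.

(2) The operators $\tf_j$ and $\te_j$ add and remove $1$ in $S$. For $i\in I_-$, the pairs $\{l,l+1\}$ with $i_l=i$ are disjoint. So, as an $\{i\}$-module, $\La_j$ is a tensor product of trivial modules and of the spans of $1,x_l,x_{l+1},x_lx_{l+1}$. Now apply (C1).

(3) We have $1\in S$. Suppose that $1,\dots,l\in S$ and $l+1\notin S$, where $l<N$. In the decomposition for $i=i_l$ used in (2), the factors of $x_S$ before $x_l$ are trivial. So $\tf_i(x_S\otimes b)\neq0$ by (C1), a contradiction. Hence each element is connected to some $x_1\cdots x_N\otimes b'$. As $x_1\cdots x_N$ spans a one dimensional $I_-$-module, these elements are connected to each other when $M$ is simple. \qed

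\subsection{The bimodule $Z$}
Fix $a\in H$ and $V=V(\nu)$, with highest weight vector $v$ of either parity. Let $Z=Z_a(V)$ be the part of $\fB(X_a\oplus V)$ of degree one in $V$. We work in this Nichols algebra and drop the index $a$ from $\La,W,W^*,\Pi,\Pi^*$. Put $Y=\Pi^*Z$ and $Y'=\Pi Z$. The degree in $X_a$ is written as a subscript, or as a superscript on $\La$. By (N1) and (N3),
\[
Z=Y\otimes\La=\La\otimes Y',\qquad Y_0=Y'_0=V,\qquad Y=\ad(\La)V=\Pi^*(\La V).
\]
The operators $\ad f_a$ and $E_a=\partial_{f_a}$ on $Y$ satisfy \eqref{Ef}, and the form on $Y$ is invariant and non-degenerate. So $Y$ is the simple $(I_-\cup\{a\})$-module with highest weight $\nu$.

Let $Q$ and $Q^*$ be the orthogonal projections of $Z$ onto $\La V$ and $V\La$. The antipode interchanges $\La^sY'_t$ and $Y_t\La^s$. Therefore
\begin{equation}\label{mirror}
\mathsf S\,\Pi^*\mathsf S^{-1}=\Pi,\qquad\mathsf S\,Q\,\mathsf S^{-1}=Q^* .
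\end{equation}
For non-zero $w\in\La V=\La\otimes V$, put $\tau(w)=(\Pi^*w,\Pi^*w)/(w,w)$.

\begin{lem}\label{types}
Let $a=j\in J$.
\begin{itemize}
\item[(1)] If $\nu$ is not $j$-dominant, then there is a weight vector $w\in\La^+V$ with $\tau(w)\in-q^{-2e}(1+q\A)$ for some $e>0$.
\item[(2)] Suppose that \eqref{dom} holds. Then $Y_s=0$ for $s>d$. The module $Y_d$ is the image of a simple submodule of $\La^dV$ on which $\tau\in1+q\A$. For $s<d$, every weight $\mu$ of $Y_s$ has $(\mu|\alpha_j)>0$. For $s>0$, every $I_-$-highest weight $\mu$ of $Y_s$ has $C(\nu)>C(\mu)$.
\end{itemize}
\end{lem}
\pf The vector $w_s=x_1\cdots x_sv$ has weight $\nu_s$. It spans the highest weight space of $\La^sV$, and all other weights are lower. So $\nu_s$ is dominant, and $(\nu_s|\beta_l)$ is non-increasing in $l$. The function $\tau$ is constant on the simple submodule generated by $w_s$.

Let $l>s$. Choose $\sigma$ in the Weyl group of $I_-$ with $\sigma\beta_l=\alpha_j$, and let $u$ be the extremal vector of weight $\sigma\nu_s$ in that submodule. Since $\nu_s+\beta_l>\nu_{s-1}$, the weight $\sigma\nu_s+\alpha_j$ does not occur in $\La^{s-1}V$. So $\partial_{f_j}$ kills both $u$ and $\Pi^*u$. Then $(f_ju,f_ju)=(u,u)$, and \eqref{Ef} gives
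\begin{equation}\label{tau}
\tau(f_ju)=\tau(w_s)\bigl(1-q^{2(\nu_s|\beta_l)}\bigr).
\end{equation}
For $l=s+1$, the vector $f_ju$ is extremal in the submodule generated by $w_{s+1}$. So \eqref{tau} also computes $\tau(w_{s+1})$.

Let $d\le N$ be maximal such that $(\nu_{l-1}|\beta_l)>0$ for all $l\le d$. Then $\tau(w_d)\in1+q\A$. Since $(\nu_d|\beta_d)=(\nu_{d-1}|\beta_d)$, the number $(\nu_d|\beta_l)$ is positive for $l\le d$ and non-positive for $l>d$. If $\nu$ is not $j$-dominant, then $d<N$ and $(\nu_d|\beta_N)<0$, and \eqref{tau} proves (1). If \eqref{dom} holds, then the integer occurring there is this $d$, because $(\beta_l|\beta_m)\geq0$.

Assume \eqref{dom}, and let $V'\cong V(\nu_d)$ be generated by $v'=\Pi^*w_d$. We claim that $\ad(X_j)V'=0$. This is clear if $d=N$. Otherwise the highest weights of $\ad(X_j)V'$ are among the $\nu_d-\beta_l$. For $l\le d$ these exceed $\nu_{d+1}$, so they do not occur. For $l>d$ they are conjugate to $\nu_{d+1}$, since $(\nu_d|\alpha_{i_m})=0$ for $m>d$. But $\tau(w_{d+1})=0$, so $\nu_{d+1}$ is not a weight of $Y$. This proves the claim.

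As $Y$ is simple, any simple $I_-$-submodule killed by $\ad(X_j)$ generates $Y$ under the $E_i$. It is therefore the whole component of largest degree. Hence $Y_d=V'$ and $Y_s=0$ for $s>d$. Moreover $\ad(\La^{d-s})$ maps each non-zero submodule of $Y_s$ onto $V'$.

Let $u\in Y_s$ be a highest weight vector of weight $\mu$. The space $\La^{d-s}\otimes u$ generates $\La^{d-s}\otimes V(\mu)$ under the $f_i$ $(i\in I_-)$, and $v'$ is orthogonal to $f_iV'$. So $(\ad(x)u,v')\ne0$ for some product $x=x_{l_1}x_{l_2}\cdots$ with $l_1>l_2>\cdots$. If $s<d$, then $\nu_d+\beta_{l_1}$ is a weight of $Y_{d-1}$, which forces $l_1\le d$. Writing $\beta_S=\sum_{l\in S}\beta_l$, we obtain
\[
\mu=\nu-\beta_S=\nu_d+\beta_{S'},\qquad S\sqcup S'=\{1,\dots,d\},\quad|S|=s .
\]
If $s<d$, then $S'\neq\emptyset$, so $(\mu|\beta_l)>0$ for all $l$ by \eqref{dom}. By convexity, every weight of $V(\mu)$ then pairs positively with $\alpha_j$.

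Finally, induction on $l$ gives $(\rho|\beta_l)=-(\beta_1+\dots+\beta_{l-1}|\beta_l)$. So for $s>0$,
\[
C(\nu)-C(\mu)=2\sum_{l\in S}\Bigl((\nu_{l-1}|\beta_l)-\sum_{m\in S,\ m>l}(\beta_m|\beta_l)\Bigr)\ \geq\ 2\sum_{l\in S}(\nu_d|\beta_l)>0 .
\]
\qed

\begin{prop}\label{key}
Suppose that $\nu$ is $a$-dominant. Then $Z$ has a base with the following properties.
\begin{itemize}
\item[(1)] $V$, $Y$ and $Y'$ are based, the base of $V$ is that of {\rm(C2)}, and $Z=Y\otimes\La=\La\otimes Y'$ as modules with bases.
\item[(2)] $B(Y)\subset B(\La\otimes V)$ and $B(Y')\subset B(V\otimes\La)$.
\item[(3)] If $a\in I_+$, then the base of $Y$ is obtained from that of $V$ by applying the $\ad(f_a^{(s)})$. If $a\in J$, then $Z$ is definite.
\end{itemize}
\end{prop}
\pf Steps 1 and 2 treat $a=j\in J$.

\emph{Step 1: $Z$ is definite.} Let $\Theta=\Pi^*\Pi$, acting on $Y$. Let $x\in X_j$ and $u\in Y$. The projection $\Pi$ kills the right ideal $W$, and $\Pi(u'x)=u'x-\mm c(u'\otimes x)$ for $u'\in Y'$. Hence
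\[
\Pi(\ad(x)u)=-\Pi\,\mm c(x\otimes\Pi u)=\mm c^2(x\otimes\Pi u)-\mm c(x\otimes\Pi u).
\]
The last term lies in $W^*$. Applying $\Pi^*$ and (N3), we get
\[
\Theta(\ad(x)u)=\ad\bigl(c^2(x\otimes\Theta u)\bigr).
\]
We have $C(-\alpha_j)=0$. By \eqref{mono} and induction on the degree, $\Theta$ acts by $q^{C(\nu)-C(\mu)}$ on the $\mu$-isotypic part of $Y$. For $u$ in this part,
\[
(u-\Pi u,\,u-\Pi u)=\bigl(1-q^{C(\nu)-C(\mu)}\bigr)(u,u).
\]
Let $s>0$, and suppose that $Z$ is definite in degrees less than $s$. Then $W\cap Z_s$ and $W^*\cap Z_s$ are definite. By Lemma \ref{types}(2), $1-\Pi$ maps each isotypic part of $Y_s$ into $W\cap Z_s$, multiplying the form by an element of $1+q\A$. This map is injective, since the form on $Y_s$ is non-degenerate. So $Y_s$ is definite, and so is $Z_s=Y_s\oplus(W^*\cap Z_s)$.

\emph{Step 2: $(1-Q)\ov Y_s=0$.} We use descending induction on $s$. For $s=d$, take $w$ in the lattice of the simple submodule in Lemma \ref{types}(2). Then $w-\Pi^*w$ has square length $(1-\tau(w))(w,w)\in q\A$, so $\Pi^*w\equiv w$ modulo $q$.

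Let $s<d$, and let $u\in L(Y_s)$ have weight $\mu$. Then
\[
f_ju=\ad(f_j)u\pm q^{(\mu|\alpha_j)}uf_j .
\]
Both $f_ju$ and $uf_j$ lie in $L(Z)$, and $(\mu|\alpha_j)>0$. So $f_j\ov Y_s\subset\ov Y_{s+1}$. The projection $Q$ commutes with left multiplication by $f_j$ and with the action of $I_-$. Hence $(1-Q)\ov Y_s\subset\ov\La\otimes\ov{Y'}$ is killed by $\tf_j$ and is stable under the $\tf_i$ $(i\in I_-)$. If it were non-zero, it would contain a non-zero vector killed by all these operators. By Lemma \ref{ext}(3), such a vector has degree at least $N$. This is impossible, as $s<d\le N$.

\emph{Step 3: $a\in I_+$ even.} Let $n=\langle h_a,\nu\rangle$. By \eqref{Ef}, $\tau=\prod_{t=0}^{s-1}(1-q_a^{2(n-t)})$ on $\La^sV$. This lies in $1+q\A$ for $s\le n$, and it is zero for $s>n$. So $Y$ and $Z$ are definite, and $\ad(f_a^{(s)})u\equiv f_a^{(s)}u$ modulo $q$ for $u\in L(V)$ and $s\le n$. In particular $(1-Q)\ov Y=0$.

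\emph{Step 4: the base.} Let $a$ be isotropic or even. For orthogonal projections $P_1,P_2$ of a definite space, $P_1P_2$ vanishes modulo $q$ if and only if its trace does. So \eqref{mirror} gives $(1-Q^*)\ov{Y'}=0$ as well.

Let $\mathbf Z=\kk\cap\Z((q))$, a ring in which all non-zero $q$-integers are invertible. Apply words in the $f_i$ $(i\in I_-)$ to $f_a$ and $v$. We call the elements of the $\mathbf Z$-algebra generated by the resulting vectors \emph{integral}. The braiding preserves integrality, because it commutes with the $f_i$ and is diagonal when the first factor is a highest weight vector. So $\Delta$, $\mathsf S$, $\Pi$ and $\Pi^*$ preserve integrality, and inner products of integral vectors lie in $\mathbf Z$. The bases of $\La$ and $V$ have integral lifts.

Let $w$ be such a lift of $b\in B(\La\otimes V)$. The value of $(\Pi^*w,w)$ at $q=0$ is an integer between $0$ and $1$. So $\Pi^*$ fixes or kills $b$. Since $\ov Y\subset\ov{\La V}$, the vectors $\Pi^*w$ with $b$ fixed give an integral basis of $Y$ which is orthonormal at $q=0$. The same argument applies to $Y'$ and $V\La$.

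We now have two integral bases of $Z$, from $Y\otimes\La$ and from $\La\otimes Y'$, both orthonormal at $q=0$. Their transition matrix at $q=0$ is orthogonal and has integer entries. So it is a signed permutation matrix. This proves the proposition for these $a$.

\emph{Step 5: $a\in I_+$ odd.} For $a\in I_+$ the module $V$ is merely a tensor factor of $Z$. Steps 3 and 4 use only that $\chi(f_a,f_a)=q_a^{-2}$ and $\chi(f_a,v)=\pm q_a^n$. For odd $a$ these formulas hold with $\sqrt{-1}\,q_a$ in place of $q_a$, since $n$ is even. This substitution changes the basis vectors by powers of $\sqrt{-1}$. The transition matrix is defined over $\kk$, so it is again a signed permutation matrix at $q=0$. \qed

\subsection{Decomposition of $\cU$}
For $a\in H$, put $M_a=R_a\cap R^*_a\subset\cU$.

\begin{prop}\label{decomp}
Suppose that the datum is admissible. Then the form on $M_a$ is non-degenerate, and all highest weights of $M_a$ are $a$-dominant. If $M_a=\bigoplus_tV_t$ is an orthogonal sum of simple $I_-$-modules, then $\cU=\bigoplus_t\La_aV_t\La_a$ is an orthogonal sum. Moreover $\La_aV_t\La_a\cong Z_a(V_t)$ as $\La_a$-bimodules and $I_-$-modules, with forms agreeing up to the square length of the highest weight vector of $V_t$.
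\end{prop}
\pf By (N3), the $(I_-\cup\{a\})$-module $R^*_a$ is a quotient of the tensor algebra $T$ on the modules $Y\subset Z_a(X_{a'})$, where $a'\neq a$. If $a\in I_+$, then $T$ is integrable. If $a\in J$, then $T$ is definite in each degree, by admissibility and Proposition \ref{key}(3). In both cases $T$ is a direct sum of simple highest weight modules, and their highest weights are $a$-dominant. For $a\in J$ this last point follows from Lemma \ref{types}(1), since a definite space has no vector whose square length has negative leading coefficient.

So $R_a^*$ is a direct sum of such modules, and $M_a$ is the sum of their components of degree zero. Hence $R_a^*=M_a\oplus\ad(X_a)R_a^*$. This sum is orthogonal, so $M_a$ is non-degenerate. The modules $\ad(\La_a)V_t$ are simple and mutually orthogonal. Finally $\cU=R_a^*\otimes\La_a$, and left multiplication is determined by the formula $xu=\ad(x)u+\mm c(x\otimes u)$. \qed

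\section{Existence, connectedness and uniqueness}\label{pfexist}

In this section the datum is admissible.

\subsection{A base of $\cU$}
Suppose that $M_a$ has a base. By (C2) and orthogonalization, it is an orthogonal sum of simple based submodules whose highest weight vectors have square length in $\pm1+q\A$. Propositions \ref{key} and \ref{decomp} then give a base of $\cU$, which we call the \emph{induced base}. For this base, $\cU=\La_a\otimes R_a=R^*_a\otimes\La_a$ as modules with bases. On the part of $W_a+W_a^*=M_a^\perp$ of degree $n$, it depends only on $M_a$ in degrees less than $n$.

\begin{prop}\label{glue}
The algebra $\cU$ has a base with the following properties.
\begin{itemize}
\item[(1)] For every $a\in H$, the module $M_a$ is based, and the base of $\cU$ is the induced base.
\item[(2)] In positive degrees, $B(\cU)=\bigcup_aB(W_a)=\bigcup_aB(W_a^*)$.
\end{itemize}
\end{prop}
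\pf We use induction on the degree, starting from $\pm1$. Suppose that the base is constructed in degrees less than $n$, where $n>0$, and work in degree $n$. The spaces $W_a=\La_a^+\otimes R_a$ and $W_a^*=R^*_a\otimes\La_a^+$ have tensor product bases.

\emph{Step 1.} For all $a,a'\in H$, we show that $W_a+W^*_{a'}$ has a base which restricts to these bases and satisfies
\[
B(W_a+W^*_{a'})=B(W_a)\cup B(W^*_{a'}).
\]
For $a=a'$ take the induced base. The equality follows from Proposition \ref{key}(2), which gives $B(Y_s)\subset B(W_a)$ for $s>0$.

Let $a\ne a'$. Right multiplication by $\La_{a'}\subset R_a$ preserves both $R_a$ and $W_a$. So $\Pi_a$ commutes with $\Pi^*_{a'}$, and
\begin{equation}\label{triple}
\cU=\La_a\otimes(R_a\cap R^*_{a'})\otimes\La_{a'} .
\end{equation}
In degrees less than $n$, the module $R_a\cap R_{a'}^*$ is based, and (1) shows that \eqref{triple} respects the bases. The summands of \eqref{triple} whose two outer degrees are not both zero give the required base.

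\emph{Step 2.} We show that each $b\in B(W_a)$ belongs to $B(W^*_{a'})$ for some $a'$, in the sense of Step 1. Write $b=x\otimes b'$ with $b'\in B(R_a)$. If $b'$ has degree zero, take $a'=a$. Otherwise $b'\in B(W^*_{a'})$ for some $a'$, by (2) in lower degree.

If $a'\ne a$, then $b\in B(W^*_{a'})$ by \eqref{triple}. If $a'=a$, then $b'\notin B(M_a)$. So $b'\in B(Y'_s)$ with $s>0$, in one of the summands $Z$ of Proposition \ref{decomp}. Then $b\notin B(\La_a\otimes V)$, and so $b\notin B(Y)$ by Proposition \ref{key}(2). Thus $b\in B(Y\otimes\La_a^+)\subset B(W^*_a)$. The same argument applies with left and right interchanged.

\emph{Step 3.} Let $L=\sum_aL(W_a)+\sum_aL(W^*_a)$, a lattice in degree $n$. By Step 2, the sets $\bigcup_aB(W_a)$ and $\bigcup_aB(W_a^*)$ have the same image $B$ in $L/qL$, and $B$ spans $L/qL$. Nakayama's lemma gives
\[
L=\sum_aL(W_a)=\sum_aL(W_a^*).
\]
By Step 1, $(L,L)\subset\A$, and any two elements of $B$ come from a common set $B(W_a+W^*_{a'})$. So they are orthogonal or equal up to sign, and they have square length $\pm1$. Therefore $B$ consists of a basis of $L/qL$ and its negatives.

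The map from the reduction of $L(W_a+W^*_{a'})$ to $L/qL$ is isometric, hence injective. So $(L,B)$ is a base which restricts to all the bases of Step 1. Finally $M_a=(W_a+W_a^*)^\perp$ is based. \qed

\begin{lem}\label{Kbased}
The submodule $K\subset\cU$ is based.
\end{lem}
\pf The algebra $F_+=F_{I_+}$ is a sum of weight spaces of $\cU$, so it is based. We have $\cU=K\otimes F_+$ isometrically. We prove by induction on the degree that $K$ is based and that $L(\cU)=L(K)\otimes L(F_+)$.

Let $i\in I_+$. In positive degree, the induction hypothesis gives
\[
L(W_i^*)=L(R_i^*)\otimes L(\La_i^+)=L(K)\otimes L(F_+\cap R^*_i)\otimes L(\La^+_i)=L(K)\otimes L(F_+f_i).
\]
Sum over $i\in I_+$, and apply Proposition \ref{glue}(2) to $F_+$. We obtain
\[
\sum_{i\in I_+}L(W^*_i)=L(K)\otimes L(\La^+_{I_+}).
\]
The right side is a lattice in $K^\perp$ on which the form is unimodular. So it equals $L(K^\perp)$. The image of the left side modulo $q$ is spanned by elements of $B(\cU)$. Hence $K^\perp$ and $K$ are based, and the formula for $L(\cU)$ follows. \qed

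\subsection{Proof of Theorem \ref{existence}}
The base of $K$ is a crystal base for $I_-$ by construction.

Let $j\in J$. The operators $f_j$ and $e'_j$ act on the first factor of $\cU=\La_j\otimes R_j$. So the base of $\cU$ is a crystal base for $j$, by Lemma \ref{ext}(2).

Let $i\in I_+$. The module $R_i^*$ is a direct sum of modules $Y$. Its base is a crystal base for $i$, by Proposition \ref{key}(3).

In both cases $K$ is a based subspace stable under the Kashiwara operators. So the base of $K$ is a crystal base for all of $I$. By \eqref{Kac}, (C1) and (C3), its tensor product with the crystal base of $V_0(\la)$ is a crystal base $(L,B)$ of $K(\la)$. \qed

\subsection{Proof of Theorem \ref{uniqueness}}
Let $b=b_1\otimes b_2\in B$. We show that $b$ is connected to $v_\la$, by induction on the number of simple roots $\alpha_a$ $(a\in H)$ in $\la-\wt b$. If $b_1=\pm1$, use (C3). Otherwise $b_1\in B(W_a)$ for some $a\in H$.

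Suppose that $a\in I_+$. Then $b_1$ lies in $B(R_a^*)$ but not in $B(M_a)$. So $\te_ab_1\neq0$, and $\te_ab\ne0$ by (C1).

Suppose that $a\in J$. Regard $b$ as an element of the crystal of $\La_a\otimes(R_a\otimes V_0(\la))$ for $I_-\cup\{a\}$. Its first factor has positive degree. By Lemma \ref{ext}(3), $b$ is connected to an element whose first factor is $1$. The connecting path stays in $B$, and the number above decreases. This proves connectedness.

Uniqueness now follows as in \cite[Lemma 2.7]{BKK}; we recall the argument. Words in the Kashiwara operators act on $B/\{\pm1\}$ as partial injections. By connectedness,
\begin{equation}\label{simple}
\text{some word maps any given non-zero weight vector of $L/qL$ into $\Q^\times v_\la$.}
\end{equation}
Let $L'$ be a crystal lattice, scaled so that $L'_\la=\A v_\la$. Then $L\subset L'$, by connectedness and Nakayama's lemma. If $L'$ contained a weight vector outside $L$, then \eqref{simple} would give $q^{-1}v_\la\in L'$. So $L'=L$. A crystal base on $L$ which contains $v_\la$ contains $B$, and hence equals $B$. \qed

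\section{Necessity}\label{pfnec}

\subsection{Operators preserving all crystal lattices}
The following lemma concerns a datum with one isotropic index $j$, whose tail is linear, and with $I_+=\emptyset$ and $I_-$ even of finite type. The diagram need not be connected.

\begin{lem}\label{rigid}
Let $M$ be an integrable $I_-$-module with finite dimensional weight spaces. Let $\te_j,\tf_j$ act on the first factor of $\La_j\otimes M$. Then every crystal lattice of $\La_j\otimes M$ is stable under $\phi\otimes1$ for all $\phi\in\End_\A(L(\La_j))$.
\end{lem}
\pf A weight space involves only finitely many isotypic components of $M$. So we may assume that $M$ has finitely many highest weights $\mu$. Let $L_\mu=L(\La_j)\otimes L(V(\mu))$. Let $\mathscr A\subset\prod_\mu\End_\A(L_\mu)$ be the $\A$-algebra generated by the Kashiwara operators and the projections onto weight spaces.

By Lemma \ref{ext}(3) and the argument for \eqref{simple}, the $\mathscr A$-modules $L_\mu/qL_\mu$ are absolutely simple. They are pairwise non-isomorphic, as their highest weights differ. By the density theorem and Nakayama's lemma, $\mathscr A=\prod_\mu\End_\A(L_\mu)$. So $\phi\otimes1$ is a polynomial over $\A$ in operators which preserve every crystal lattice. \qed\vskip2mm

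From now on the datum is arbitrary, and $L$ is a crystal lattice of $K(\la)$.

\subsection{The tails}
\begin{prop}\label{tails}
Every $j\in J$ has a linear tail.
\end{prop}
\pf Let $X(m)$ be the sum of the weight spaces of $X_j$ of weight $-\beta$ with $\beta$ of height $m$. Let $D_m\subset K(\la)$ be spanned by the vectors $y_1\cdots y_tu$ with $t\geq0$, $u\in V_0(\la)$ and $y_1,\dots,y_t\in\bigoplus_{m'\ge m}X(m')$. By \eqref{comm}, the operator $\partial_y$ kills $D_m$ if $y\in X(m')$ with $m'<m$. It acts on $D_m$ as a twisted derivation if $y\in X(m)$.

We prove the following by induction on $m$, as long as $X(m)\ne0$.
\begin{itemize}
\item[(a)] $X(m)$ is spanned by one odd vector $x_m$ of isotropic weight, with $(x_m,x_m)=1$ and $x_m^2=0$.
\item[(b)] If $m>1$, then $x_m=\ad(f_{i_{m-1}})x_{m-1}$ for an index $i_{m-1}\in I_-$ with $\langle h_{i_{m-1}},\wt x_{m-1}\rangle=1$.
\item[(c)] $x_m$ and $\partial_{x_m}$ preserve $L\cap D_m$.
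\end{itemize}
This is clear for $m=1$. Assume it for $m$, and write $x=x_m$ and $\wt x=-\beta$. Let $i\in I_-$ satisfy $\ad(f_i)x\neq0$. Then $i\ne i_{m-1}$, so $E_ix=0$. Hence $n=\langle h_i,-\beta\rangle$ is positive, and $D_m$ is an $\{i\}$-module.

\emph{Step 1: $n=1$.} Suppose that $n\ge2$. Let $V$ be the $\{i\}$-module generated by $v_\la$. By (C1), the space $D_m\otimes V$ has a lattice stable under $\te_i,\tf_i$, $x\otimes1$ and $\partial_x\otimes1$. It contains a non-zero vector $v_0\in V\otimes V$ killed by $f_i$, $E_i$ and $\partial_x$.

Put $y_s=\ad(f_i)^sx$, $p=p_i$ and $\eta=\chi(f_i,x)$, so that $\eta^2=p^n$. By \eqref{Ef},
\[
E_iy_1=(1-p^n)y_0,\qquad E_iy_2=(1+p^{-1})(1-p^{n-1})y_1 .
\]
Put $\zeta=(1+p^{-1})(1-p^{n-1})/(1-p^n)$. Then $E_i$ kills
\[
u=(y_0y_2-\eta\zeta\,y_1y_1+p^{n-1}y_2y_0)\,v_0 .
\]
We have $\partial_xu=(1-p^{2n-1})y_2v_0$, so $u\ne0$. Modulo the image of $f_i$,
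\[
y_1y_1v_0\equiv-\eta\,y_0y_2v_0,\qquad y_2y_0v_0\equiv p^{n-1}y_0y_2v_0 .
\]
The operator $1-\tf_i\te_i$ is the projection onto $\ker E_i$ along that image. Therefore
\[
(1-\tf_i\te_i)\,x\,\partial_xu=\frac{1-p^{2n-1}}{1+p^n\zeta+p^{2n-2}}\;u .
\]
Since $d_i<0$, the function $p$ has a pole at $q=0$, and this eigenvalue is asymptotic to $-p$. This is impossible for an operator preserving a lattice. So $n=1$, and in particular $i$ is even.

\emph{Step 2: passing from $x$ to $y=\ad(f_i)x$.} The vector $y$ is odd, of isotropic weight, and $(y,y)=1$. Applying $\ad f_i$ to $x^2=0$ gives $yx=-q_ixy$ and $y^2=0$. The adjoint relations hold for $\partial_x$ and $\partial_y$.

Let $D'=D_m\cap\ker\partial_x$. Since $\partial_xx+x\partial_x=1$ on $D_m$, we have $D_m=D'\oplus xD'$. By \eqref{comm} and the relations above, $y$ and $\partial_y$ preserve $D'$, and $\partial_yy+y\partial_y=1$ on it. So $D'=M\oplus yM$, where $M=D'\cap\ker\partial_y$. The space $M$ is an $\{i\}$-submodule, because multiplication $(\kk x\oplus\kk y)\otimes K\to K$ and its adjoint are module maps. Thus
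\[
D_m=\langle1,x,y,xy\rangle\otimes M .
\]
This is a module as in Lemma \ref{rigid}, for the datum with simple roots $\beta$ and $\alpha_i$. By (c), $L\cap D_m$ is a crystal lattice for that datum. So $y$ and $\partial_y$ preserve $L\cap D'$. Since $D_{m+1}\subset D'$, they preserve $L\cap D_{m+1}$.

\emph{Step 3: $i$ is unique.} Suppose that $y'=\ad(f_{i'})x\neq0$ for another $i'\in I_-$. Step 2 applies to $y'$ too, and
\[
\partial_{y'}\partial_y\,y'y\,v_\la=\chi(y,y')v_\la=-q^{-(\beta+\alpha_i|\beta+\alpha_{i'})}v_\la .
\]
Here $(\beta+\alpha_i|\beta+\alpha_{i'})=-d_i-d_{i'}+(\alpha_i|\alpha_{i'})>0$. This is again impossible, which completes the induction.

Let $\varpi_i$ denote the fundamental weights of $I_-$. We have shown that the weight of $x_m$ restricts to $\varpi_{i_m}-\varpi_{i_{m-1}}$, where a term is omitted if its index is not defined. So $\alpha_{i_m}$ restricts to $2\varpi_{i_m}-\varpi_{i_{m-1}}-\varpi_{i_{m+1}}$. Thus $i_1,i_2,\dots$ are even indices which run along a chain starting at one end, and no other index of $I_-$ is joined to this chain. Since $I_-$ is finite, either the sequence stops without repetition, or $i_{n+1}=i_{n-1}$ for a first $n$. These cases give the natural representations of type $A$ and of type $C_n$. \qed

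\subsection{Proof of Theorem \ref{necessity}}
By Proposition \ref{tails}, Section \ref{rankone} applies.

Let $j\in J$. Left multiplications by $X_j$ and their adjoints act absolutely irreducibly on $\La_j$, and they preserve $K$. So $K=\La_j\otimes(K\cap R_j)$. By Lemma \ref{rigid}, the operator $\Pi_j$, acting on the first factor in \eqref{Kac}, preserves $L$.

Suppose that $-\alpha_k$ is not $j$-dominant for some $k\in H\setminus\{j\}$. Take $V=X_k$ and $Z=Z_j(V)\subset\cU$. The operator $Q\Pi^*Q$ is self-adjoint on the definite space $\La_jV$. By Lemma \ref{types}(1), it has a matrix coefficient outside $\A$ on some weight space of $\La_j^+V$. So the trace of its square on that weight space is not in $\A$. By \eqref{mirror}, the operator
\[
G=Q^*\Pi_j\quad\text{on }V\La_j^+
\]
preserves no lattice in the corresponding weight space. We derive a contradiction in both cases for $k$.

\emph{Case 1: $k\in J$.} Here $Z\subset K$, and $Q^*$ is the restriction of $1-\Pi_k$ to $Z$. Since $\Pi_j$ and $\Pi_k$ preserve $L$, the operator $G$ preserves the lattice $L\cap V\La_j^+v_\la$.

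\emph{Case 2: $k\in I_+$.} Here $V=\kk f_k$, and $(\alpha_k|\alpha_j)<0$ because $-\alpha_k$ is not $j$-dominant. For $z\in Z$, define $r(z)\in\La_j$ by $(r(z),x')=(z,x'f_k)$ for $x'\in\La_j$. For a weight vector $z$, formula \eqref{Ef} gives
\[
E_k(zv_\la)=\bigl(e'_k(z)-\kappa\,r(z)\bigr)v_\la
\]
with a scalar $\kappa$ depending only on the weight.

Let $x\in\La_j^+$ be a weight vector, and put $z=\Pi_j(f_kx)$. Then $r(z)=0$, because $z$ is orthogonal to $\La_j^+f_k$. Also $f_ke'_k(z)=Q^*z=G(f_kx)$. The map $u\mapsto uv_\la$ from $\cU$ to $K(\la)$ commutes with $\Pi_j$. Since $E_k$ kills $\La_jv_\la$, we obtain
\[
\te_k\,\Pi_j\,\tf_k(xv_\la)=\te_k(zv_\la)=\frac{e'_k(z)\,v_\la}{1-q^{2(\alpha_k|\la+\wt x)}} .
\]
The exponent $(\alpha_k|\la+\wt x)$ is positive. Identify $f_kx$ with $xv_\la$. On each weight space, $G$ then agrees with $\te_k\Pi_j\tf_k$ up to a unit of $\A$. So $G$ preserves a lattice.

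Both cases are impossible, so the datum is admissible. \qed

\end{document}
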